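\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Main~Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title[A Counting Proof for Discrete Double Hilbert Transforms]
{A Counting Proof for Discrete Double Hilbert Transforms Along Polynomial Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

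\begin{abstract}
Kim and Song proved that the exponential sums with kernel $1/(t_1t_2)$ along a
polynomial surface $(t_1,t_2,P(t_1,t_2))$ are uniformly bounded exactly when no
vertex of the backward Newton polyhedron of $P$ has two odd components. We give a
short proof whose only arithmetic input is Weyl's inequality in one variable.
Apart from a summable remainder, we show that only $O(k^2)$ dyadic blocks
contribute more than $2^{-k}$. The same count gives their $\ell^p$ theorem for the
discrete double Hilbert transform. We also show that the vertex condition is
necessary for the $\ell^p$ bound.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write $e(x)=e^{2\pi ix}$. In 1987, Arkhipov and Oskolkov \cite{AO} showed that
\begin{align}\label{AO}
\Big|\sum_{1\le |u|\le N}\frac{e(g(u))}{u}\Big|\le C_d
\end{align}
for all $N$ and all real polynomials $g$ of degree at most $d$. By Plancherel's
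theorem, this is the $\ell^2$ bound for discrete Hilbert transforms along
polynomial curves. In 1990, Stein and Wainger \cite{SW} obtained $\ell^p$ bounds
for discrete singular Radon transforms when $3/2<p<3$. In 2006, Ionescu and
Wainger \cite{IW} reached all $1<p<\infty$.

\subsection{Multi-Parameter Theory}
With two parameters and the kernel $1/(t_1t_2)$, the analogue of \eqref{AO} is
false: Garaev \cite{G} found divergence for a phase $at_1t_2$. See also Oskolkov
\cite{O}. For the corresponding integrals, boundedness depends on the parity of
the exponents, as shown by Ricci and Stein \cite{RS}, Carbery, Wainger and Wright
\cite{CWW}, Patel \cite{P}, and Kim \cite{K}.

In 2022, Kim and Song \cite{KS} settled the problem for sums along the graph of
an integer polynomial by a two-parameter circle method. Bourgain, Mirek, Stein
and Wright \cite{BMSW} developed such a method for ergodic averages. Recently,
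Hejna-{\L}y\.zwa, Kim, Langowski, Mirek, Song and Wright \cite{HKL} treated
averages along arbitrary polynomial mappings, and Kim and Song \cite{KS2}
characterized, in any number of parameters, the sets of monomials for which the
singular sums are bounded uniformly in all coefficients. Both works rest on
further developments of the multi-parameter circle method. The criterion of
\cite{KS2} does not contain that of \cite{KS}, which allows a polynomial such as
$t_1t_2+t_1^2t_2^2$. The purpose of this paper is to prove the theorems of
\cite{KS} by a much shorter argument.

\subsection{Main Results}
Let $P(t)=\sum_{\fm\in\Lambda}c_\fm t^\fm\in\Z[t_1,t_2]$, with all $c_\fm\ne0$,
and put $\gamma(t)=(t_1,t_2,P(t))$. The backward Newton polyhedron of $P$ is
$\mathcal N=\operatorname{conv}(\Lambda-\R_+^2)$. The evenness condition is
\begin{align}\label{even}
\text{no vertex of $\mathcal N$ is (odd, odd).}
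\end{align}
For $N\in\N^2$ and $\xi\in\R^3$, set
\[
H_N(\xi)=\sum_{t\in R(N)}\frac{e(\xi\cdot\gamma(t))}{t_1t_2},\qquad
R(N)=\{t\in\Z^2:1\le|t_1|\le N_1,\ 1\le |t_2|\le N_2\}.
\]

\begin{main}[Kim and Song]\label{main1}
Each of the statements
\[
\sup_{N\in\N^2,\ \xi\in\R^3}|H_N(\xi)|<\infty
\qquad\text{and}\qquad
\sup_{N\in\N^2,\ \xi_3\in\R}|H_N(0,0,\xi_3)|<\infty
\]
is equivalent to \eqref{even}. Under \eqref{even}, the limit
$H(\xi)=\lim_{N_1,N_2\to\infty}H_N(\xi)$ exists for every $\xi$ and is a bounded
function.
\end{main}

\begin{definition}
For $1<p<\infty$ and $f\in\ell^p(\Z^3)$, the discrete double Hilbert transform is
\[
\bH f(x)=\sum_{t\in\Z^2,\ t_1t_2\ne0}\frac{f(x-\gamma(t))}{t_1t_2}.
\]
Since $\gamma$ is injective, the series converges absolutely by H\"older's
inequality.
\end{definition}

\begin{main}\label{main2}
Let $1<p<\infty$. Then $\bH$ is bounded on $\ell^p(\Z^3)$ if and only if
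\eqref{even} holds.
\end{main}

The sufficiency in Main Theorem \ref{main2} is due to Kim and Song \cite{KS}.
The exact necessary condition is described as unknown in the introduction of
\cite{KS2}.

\begin{remark}
The proof in \cite{KS} treats four kinds of arcs. It uses averages of Gauss sums,
counts of solutions of congruences, a separate double arc method when $P$ is
linear in one variable, Poisson summation, and bounds for the continuous double
Hilbert transform. None of these steps occurs here. Main Theorem \ref{main1}
needs only Weyl's inequality (Theorem \ref{thmA}). For Main Theorem \ref{main2} we
add the two one-parameter theorems of \cite{IW} that \cite{KS} also uses, the
maximal theorem of \cite{RS}, and the Littlewood--Paley inequality.
\end{remark}

\begin{remark}
Several ingredients are borrowed. That two independent exponents determine a
dyadic scale is familiar from the continuous theory \cite{RS,CWW,K}. Lemma
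\ref{rec} is a version of \cite[Lemma 4.5]{GT}, and Proposition \ref{inv} is a
case of the known multidimensional inverse Weyl theorem \cite{GT,T}; we include
proofs of both. The closest antecedent of Proposition \ref{row} is
\cite[Section 6]{KS}, which shows that only boundedly many values of $t_2$ are
exceptional when $P$ is linear in $t_1$. Section \ref{SecLp} follows the
interpolation scheme of \cite{IW}, as adapted in \cite{KS}, and Section
\ref{SecNec} tests at frequencies adapted to a vertex, as \cite{KS} does. The
simplification comes from Proposition \ref{row} and from counting the large
blocks instead of estimating arc by arc.
\end{remark}

{\bf Organization}. Section \ref{SecNewton} turns \eqref{even} into a count of
dyadic scales and outlines the argument. Section \ref{SecWeyl} shows that a large
block forces a rational approximation. Section \ref{SecRow} deals with very
unequal scales. Section \ref{SecMajor} completes the sufficiency in Main Theorem
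\ref{main1}, and Section \ref{SecLp} proves the $\ell^p$ bound. Section
\ref{SecNec} proves necessity in both theorems.

\medskip
{\bf Notation}. We write $\N=\{1,2,\dots\}$, $\|x\|=\operatorname{dist}(x,\Z)$ and
$\min j=\min(j_1,j_2)$. For a vector, $|\beta|$ is the maximum norm. Sums over
sets of real points run over their integer points. The constants $C$, and those
implicit in $\lesssim$ and $O(\cdot)$, depend only on $P$ unless a subscript says
otherwise, and $C$ may change at each occurrence.

\section{Newton Polyhedron and Dyadic Decomposition}\label{SecNewton}
\subsection{Newton Polyhedron}
A point $\fv$ is a vertex of $\mathcal N$ exactly when $\fv\in\Lambda$ and some
$w\in\N^2$ satisfies
\begin{align}\label{vertex}
w\cdot\fv>w\cdot\fn\quad\text{for all }\fn\in\Lambda\setminus\{\fv\}.
\end{align}
Indeed, a vertex is the unique maximizer on $\mathcal N$ of a linear functional.
Such a functional has positive coefficients, which can be taken rational. Thus
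\eqref{even} says:
\begin{align}\label{even2}
\begin{gathered}
\text{for every (odd, odd) $\fm\in\Lambda$ and every $j\in\N^2$,}\\
\text{there is $\fn\in\Lambda\setminus\{\fm\}$ with $j\cdot\fn\ge j\cdot\fm$.}
\end{gathered}
\end{align}
We assume this until Section \ref{SecNec}.

\subsection{Reduction}
Delete from $P$ its affine part $c_0+c_1t_1+c_2t_2$. This preserves
\eqref{even2}, because there $j\cdot\fn\ge j_1+j_2$. It changes $H_N$ by a
unimodular factor and a linear change of $\xi$, and it changes $\bH$ by a
translation and a shear of $\Z^3$. If nothing is left, then $H_N$ and $\bH$ are
products of classical one-variable objects and the assertions are well known. So
we assume that $P\neq0$ has no terms of degree less than $2$, and we put
$d=\deg P$.

Let $\Gamma=\Lambda\cup\{(1,0),(0,1)\}$ and $c_{(1,0)}=c_{(0,1)}=1$. For
$\beta\in\R^3$, write $\beta_{(1,0)}=\beta_1$, $\beta_{(0,1)}=\beta_2$, and
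$\beta_\fm=\beta_3$ for $\fm\in\Lambda$. Then
\[
\beta\cdot\gamma(t)=\sum_{\fm\in\Gamma}c_\fm\beta_\fm t^\fm .
\]

\subsection{Dyadic Decomposition}
For $n\in\N$ let $I_n=\{x\in\R:2^{n-1}\le|x|<2^n\}$, and for $j\in\N^2$ let
$B_j=I_{j_1}\times I_{j_2}$. Define
\[
D_j(\xi)=\sum_{t\in B_j}\frac{e(\xi\cdot\gamma(t))}{t_1t_2},\qquad
D_j^*(\xi)=\max_{N\in\N^2}\Big|\sum_{t\in B_j\cap R(N)}
\frac{e(\xi\cdot\gamma(t))}{t_1t_2}\Big|\le4.
\]
We shall prove
\begin{align}\label{goal}
\sup_{\xi\in\R^3}\ \sum_{j\in\N^2}D_j^*(\xi)<\infty.
\end{align}
This bounds $H_N$ uniformly, and by dominated convergence it gives
$H_N(\xi)\to H(\xi)=\sum_jD_j(\xi)$.

\begin{definition}
For $K\in\N$ and $\beta\in\R^3$, let $J_K(\beta)$ be the set of $j\in\N^2$ such
that
\begin{itemize}
\item[(J1)] $|\beta_\fm|2^{j\cdot\fm}<2^K$ for all $\fm\in\Gamma$;
\item[(J2)] for each $\nu\in\{1,2\}$, some $\fm\in\Gamma$ with $m_\nu$ odd has
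$|\beta_\fm|2^{j\cdot\fm}\ge2^{-K}$.
\end{itemize}
Note that (J1) implies $|\beta|<2^{K-\min j}$.
\end{definition}

The evenness condition enters the proof of sufficiency only through the next
lemma.

\begin{lemma}\label{count}
We have $\#J_K(\beta)\lesssim K^2$.
\end{lemma}
\begin{proof}
Call $\fm$ \emph{active} at $j$ if $2^{-K}\le|\beta_\fm|2^{j\cdot\fm}<2^K$. This
confines $j\cdot\fm$ to an interval of length $2K$. Hence a given linearly
independent pair of exponents is active at only $O(K^2)$ points $j$. It suffices
to show that every $j\in J_K(\beta)$ has such an active pair or satisfies
$j_1+j_2\le2K$.

If no active exponent is (odd, odd), then (J2) gives an active (odd, even)
exponent and an active (even, odd) exponent. Their determinant is odd, so they
are independent. If an (odd, odd) exponent $\fm$ is active, take $\fn$ from
\eqref{even2}. Since $\beta_\fn=\beta_\fm=\beta_3$, it is active too. Either $\fm$
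and $\fn$ are independent, or $\fn=\tau\fm$ with $\tau>1$. In the latter case both
components of $\fn-\fm$ are positive integers, so
$j_1+j_2\le j\cdot(\fn-\fm)\le2K$.
\end{proof}

\subsection{Sketch of the Estimate}
Suppose that $D_j^*(\xi)>2^{-k}$, and let $K$ be a large multiple of $k$. If
$\min j\ge4K$, we show that $j\in J_K(\xi-\theta)$ for a rational point $\theta$
that does not depend on $j$. So there are $O(k^2)$ such $j$. This leaves $O(k)$
rows and columns of indices, each of them infinite. We show that the $r$-th row or
column contributes only $O(2^{-r})$ after $O(r)$ of its blocks are removed. Thus,
apart from a summable remainder, $O(k^2)$ blocks exceed $2^{-k}$, and
\eqref{goal} follows.

\section{Weyl Sums and Inverse Estimates}\label{SecWeyl}
\subsection{One-Parameter Weyl Sum}
In this subsection $g(u)=\sum_{l=0}^d\alpha_lu^l$ is any real polynomial. For
$Q,N\ge1$, write $g\in\fM(Q,N)$ if some positive integer $q\le Q$ satisfies
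\[
\|q\alpha_l\|\le QN^{-l}\qquad(1\le l\le d).
\]
We use Weyl's inequality in the following form.

\begin{quoted}[{\cite[Proposition 4.3]{GT}}]\label{thmA}
Let $0<\delta\le1/2$ and let $I\subset[-N,N]$ be an interval. If
$|\sum_{u\in I}e(g(u))|\ge\delta N$, then $g\in\fM(\delta^{-C},N)$, where $C$
depends only on $d$.
\end{quoted}

The statement in \cite{GT} is for initial intervals and the basis $\binom ul$.
Multiplying $q$ by $d!$ passes to monomials. For general $I$, the conclusion is
trivial if $N\le4/\delta$. Otherwise some sum $\sum_{1\le u\le M}e(g(\pm u))$ with
$M\le N$ has modulus at least $\delta N/4$, and then $M\ge\delta N/4$.

Put
\[
h_n(g)=\max_{M\in\N}\Big|\sum_{u\in I_n,\ |u|\le M}\frac{e(g(u))}{u}\Big|\le2.
\]
Part (c) of the next lemma is a quantitative form of \eqref{AO}.

\begin{lemma}\label{one}
Let $k\in\N$.
\begin{itemize}
\item[(a)] If $h_n(g)>2^{-k}$, then $g\in\fM(2^{Ck},2^n)$.
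\item[(b)] If $g\in\fM(Q,2^{n'})$ and $n\le n'$, then
$h_n(g)\lesssim Q(2^{-n}+2^{n-n'})$.
\item[(c)] Only $O(k)$ indices $n$ have $h_n(g)>2^{-k}$. Consequently
\[
\sum_nh_n(g)\lesssim1\qquad\text{and}\qquad
\sum_{n:\,h_n(g)\le2^{-k}}h_n(g)\lesssim k2^{-k}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from summation by parts and Theorem \ref{thmA}.

For (b), replace each $\alpha_l$, $l\ge1$, by the nearest fraction with
denominator $q$. On $I_n$ this gives $e(g(u))=F(u)+O(Q2^{n-n'})$, where $|F|=1$
and $F$ has period $q\le Q$. The function $F(u)-F(-u)$ sums to zero over a period,
so its partial sums are $O(q)$. Summation by parts then shows that $F$ contributes
$O(q2^{-n})$.

For (c), suppose that $n\le n'$ and that $h_n(g)$ and $h_{n'}(g)$ both exceed
$2^{-k}$. By (a) and (b), $2^{-k}\lesssim2^{Ck}(2^{-n}+2^{n-n'})$. Hence $n\le Ck$
or $n'-n\le Ck$, which proves the count. The two sums follow by grouping the terms
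according to their dyadic size.
\end{proof}

\begin{lemma}\label{rec}
There is $C=C(d)$ with the following property. Let $0<\delta\le1/2$,
$0<\varepsilon\le\delta/100$ and $N\ge\delta^{-C}$. If $\|g(u)\|\le\varepsilon$ for
at least $\delta N$ integers $|u|\le N$, then some positive integer
$q\le\delta^{-C}$ satisfies
$\|q\alpha_l\|\le\delta^{-C}\varepsilon N^{-l}$ for $0\le l\le d$.
\end{lemma}
\begin{proof}
Let $U=\lceil30/\delta\rceil$. The Fej\'er kernel $\sum_{|m|<U}(1-|m|/U)e(mx)$ is
nonnegative, and it is at least $2U/5$ when $\|x\|\le\varepsilon$, because
$\varepsilon\le1/(2U)$. Its sum over $x=g(u)$, $|u|\le N$, is therefore at least
$12N$. The term $m=0$ gives at most $3N$. So
$|\sum_{|u|\le N}e(mg(u))|\ge\delta N/4$ for some $1\le m<U$.

By Theorem \ref{thmA}, there is $q\le\delta^{-C}$ such that $qg=g_0+g_1$, with
$g_0\in\Z[u]$ and $|g_1|\le\delta^{-C}$ on $[-N,N]$. At each of the given points,
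$g_1(u)$ is within $q\varepsilon$ of an integer of size at most $\delta^{-C}$. One
such integer occurs at least $\delta^CN$ times, and we move it into $g_0$. Now
$|g_1(u)|\le q\varepsilon$ at $\delta^CN$ or more integers $|u|\le N$. As $N$ is
large, we can choose $d+1$ of them at mutual distances $\gtrsim\delta^CN$.
Lagrange's interpolation formula shows that every coefficient of
$x\mapsto g_1(Nx)$ is at most $\delta^{-C}\varepsilon$ in modulus.
\end{proof}

\subsection{Two-Parameter Weyl Sum}
Fix $\xi$ and freeze the second variable:
\[
g_s(u)=\xi\cdot\gamma(u,s)=\sum_{l=0}^dp_l(s)u^l,\qquad \deg p_l\le d.
\]
The set $I_r$ contains $2^r$ integers, and the triangle inequality gives
\begin{align}\label{slice}
D^*_{(n,r)}(\xi)\le2^{1-r}\sum_{s\in I_r}h_n(g_s).
\end{align}
Let $\mathcal R_Q$ be the union of the lattices $q^{-1}\Z^3$ over $1\le q\le Q$.

\begin{proposition}\label{inv}
There is $C$ with the following property. If $k\in\N$, $D_j^*(\xi)>2^{-k}$ and
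$\min j\ge Ck$, then $\xi=\theta+\beta$, where $\theta\in\mathcal R_{2^{Ck}}$ and
$|\beta_\fm|2^{j\cdot\fm}\le2^{Ck}$ for all $\fm\in\Gamma$.
\end{proposition}
\begin{proof}
By \eqref{slice}, at least $2^{j_2-k-3}$ integers $s\in I_{j_2}$ have
$h_{j_1}(g_s)>2^{-k-2}$. By Lemma \ref{one}(a) and the pigeonhole principle, a
single $q_0\le2^{Ck}$ satisfies
\[
\|q_0p_l(s)\|\le2^{Ck-lj_1}\qquad(1\le l\le d)
\]
for at least $2^{j_2-Ck}$ of them. Since $\min j$ exceeds a large multiple of $k$,
Lemma \ref{rec} applies to each $q_0p_l$, with $N=2^{j_2}$, $\delta=2^{-Ck}$ and
$\varepsilon=2^{Ck-lj_1}$. For each $\fm\in\Gamma$ with $m_1\ge1$, it gives
$q\le2^{Ck}$ such that
\begin{align}\label{coef}
\|qc_\fm\xi_\fm\|\le2^{Ck-j\cdot\fm}.
\end{align}
Exchanging the variables gives the same when $m_2\ge1$. Multiplying the
denominators, we get one $q\le2^{Ck}$ for all $\fm\in\Gamma$. Finally, choose
$\fv\in\Lambda$ with $j\cdot\fv$ maximal, and let $\theta$ be a point of
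$(qc_\fv)^{-1}\Z^3$ nearest to $\xi$ in each coordinate. The cases
$\fm=(1,0),(0,1),\fv$ of \eqref{coef} give the claim.
\end{proof}

\section{Interpolation and the Row Estimate}\label{SecRow}
Proposition \ref{inv} says nothing when $j_2$ is small compared with $k$. For each
fixed $s$, only a few scales $n$ matter for $h_n(g_s)$. We show that these scales
are essentially the same for all but $d+1$ values of $s$. Interpolation in $s$
loses a factor $2^{Cr}$, but this costs only $O(r)$ dyadic scales.

\begin{proposition}\label{row}
For every $\xi$ and $r\in\N$ there is a set $E_r\subset\N$ such that
\[
\#E_r\lesssim r\qquad\text{and}\qquad
\sum_{n\notin E_r}D^*_{(n,r)}(\xi)\lesssim2^{-r}.
\]
\end{proposition}
\begin{proof}
If $2^r\le d$, take $E_r=\emptyset$ and use \eqref{slice} and Lemma \ref{one}(c).
Suppose that $2^r>d$. For an integer $s\in I_r$, let $n(s)$ be the largest $n$
with $h_n(g_s)>2^{-2r}$, or $0$ if there is none. It is finite by Lemma
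\ref{one}(c). Choose $d+1$ distinct points $s_0,\dots,s_d$ with the largest values
of $n(s)$, and put $n^*=\min_in(s_i)$.

By Lemma \ref{one}(a), each $g_{s_i}$ lies in $\fM(2^{Cr},2^{n^*})$, say with
denominator $q_i$. (This is trivial if $n^*=0$.) Lagrange's formula gives
\[
\Delta\,p_l(s)=\sum_{i=0}^da_i(s)p_l(s_i),\quad\text{where}\quad
\Delta=\prod_{i<i'}|s_i-s_{i'}|,\quad
a_i(s)=\Delta\prod_{i'\ne i}\frac{s-s_{i'}}{s_i-s_{i'}}.
\]
For integers $s\in I_r$, the numbers $\Delta$ and $a_i(s)$ are integers of size at
most $2^{Cr}$. Using the denominator $\Delta q_0\cdots q_d$, we conclude that
\[
g_s\in\fM(2^{Cr},2^{n^*})\qquad\text{for every integer }s\in I_r.
\]
By Lemma \ref{one}(b), there is $C_1$ such that $h_n(g_s)\le2^{-2r}$ for all these
$s$ whenever $C_1r<n<n^*-C_1r$. The same bound holds for $n>n^*$ unless $s$ is one
of the $s_i$, by the choice of those points. Set
\[
E_r=\N\cap\big([1,C_1r]\cup[n^*-C_1r,n^*]\big).
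\]
By Lemma \ref{one}(c), the sum $\sum_{n\notin E_r}h_n(g_s)$ is $O(1)$ for the
$d+1$ points $s_i$ and $O(r2^{-2r})$ for every other $s$. Now sum \eqref{slice}
over $n\notin E_r$.
\end{proof}

\section{Major Arc Estimate}\label{SecMajor}
\subsection{Reduction to an Integral}
For $\theta\in q^{-1}\Z^3$, let $S(\theta)$ be the mean of
$e(\theta\cdot\gamma(t))$ over $t\in[1,q]^2$. The only bound we need for it is
$|S(\theta)|\le1$.

\begin{lemma}\label{riem}
Let $\theta\in q^{-1}\Z^3$, let $j$ and $\beta$ satisfy {\rm(J1)}, and let
$B=\{x\in B_j:|x_1|\le N_1,\ |x_2|\le N_2\}$. Then
\[
\sum_{t\in B}\frac{e((\theta+\beta)\cdot\gamma(t))}{t_1t_2}
=S(\theta)\int_B\frac{e(\beta\cdot\gamma(x))}{x_1x_2}\,dx+O(q2^{K-\min j}).
\]
\end{lemma}
\begin{proof}
We may assume that $q\le2^{\min j}$. On $B_j$, the integrand $f$ satisfies
$|f|\lesssim2^{-j_1-j_2}$ and $|\nabla f|\lesssim2^{K-\min j}2^{-j_1-j_2}$. Tile
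the plane by the squares $qz+[0,q)^2$, $z\in\Z^2$. On each square contained in
$B$, replace $f$ by one of its values. The sum over that square then equals
$S(\theta)$ times the integral, and the total error is $O(q2^{K-\min j})$. The
other squares meeting $B$ have total area, and total number of lattice points,
$O(q2^{\max(j_1,j_2)})$. They contribute $O(q2^{-\min j})$.
\end{proof}

\begin{proposition}\label{large}
There is $C_0\in\N$ with the following property. Let $k\in\N$ and $K=C_0k$. If
$D_j^*(\xi)>2^{-k}$ and $\min j\ge4K$, then $j\in J_K(\xi-\theta)$ for some
$\theta\in\mathcal R_{2^K}$.
\end{proposition}
\begin{proof}
For large $C_0$, Proposition \ref{inv} gives $\theta\in\mathcal R_{2^K}$ such that
$\beta=\xi-\theta$ satisfies (J1). Suppose that (J2) fails for some $\nu$. In the
integral of Lemma \ref{riem}, delete from the phase all monomials that are odd in
$x_\nu$. This changes the integral by $O(2^{-K})$. The new integrand is odd in
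$x_\nu$, so its integral vanishes. Hence $D_j^*(\xi)\lesssim2^{-K}+2^{-2K}$, which
is a contradiction if $C_0$ is large.
\end{proof}

\subsection{Summation over the Blocks}
\begin{proposition}\label{sum}
The estimate \eqref{goal} holds. Moreover, for all $k,L\in\N$ and all $\xi$,
\begin{align}\label{tail}
\sum_{j:\ \min j\ge L,\ D_j^*(\xi)\le2^{-k}}D_j^*(\xi)\lesssim k^22^{-k}+2^{-L}.
\end{align}
\end{proposition}
\begin{proof}
Fix $\xi$. Apply Proposition \ref{row} to the indices with $j_1\ge j_2$, and apply
it with the variables exchanged to those with $j_1<j_2$. This gives
$E\subset\N^2$ such that, for every $r$,
\begin{align}\label{E}
\#\{j\in E:\min j=r\}\lesssim r,\qquad
\sum_{j\notin E,\ \min j=r}D_j^*(\xi)\lesssim2^{-r}.
\end{align}
So the indices outside $E$ contribute $O(1)$ to \eqref{goal} and $O(2^{-L})$ to
\eqref{tail}. We claim that
\begin{align}\label{level}
\#\{j\in E:D_j^*(\xi)>2^{-k}\}\lesssim k^2\qquad(k\in\N).
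\end{align}
Let $K=C_0k$. By \eqref{E}, only $O(K^2)$ elements of $E$ have $\min j<4K$. Every
other $j$ in \eqref{level} lies in $J_K(\xi-\theta)$ for some
$\theta\in\mathcal R_{2^K}$, and then $|\xi-\theta|<2^{-3K}$. Distinct points of
$\mathcal R_{2^K}$ are at least $2^{-2K}$ apart, so $\theta$ is the same for all
these $j$. Lemma \ref{count} now gives \eqref{level}.

By \eqref{level}, the $j\in E$ with $D_j^*(\xi)\le2^{-k}$ contribute
$\lesssim\sum_{i\ge k}i^22^{-i}\lesssim k^22^{-k}$. Those with $D_j^*(\xi)>1/2$
contribute $O(1)$.
\end{proof}

This proves the sufficiency and the convergence in Main Theorem \ref{main1}.

\section{$\ell^p$ Boundedness of $\bH$}\label{SecLp}
The kernel of $\bH$ is in $\ell^2$, and its Fourier series, grouped into blocks,
converges pointwise to $H=\sum_jD_j$. So $H$ is the multiplier of $\bH$, and the
same holds for any subfamily of blocks. We write $\|b\|_{p\to p}$ for the norm of
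the operator with multiplier $b$, on $\ell^p(\Z^3)$ or $L^p(\R^3)$ as
appropriate. We use three known results, in which $1<p<\infty$.

\begin{quoted}[{\cite[Theorem 1.1]{IW}}]\label{thmB}
Let $\mathcal P:\Z\to\Z^3$ be a polynomial mapping of degree at most $d$ with
integer coefficients. Then $f\mapsto\sum_{u\ne0}f(\cdot-\mathcal P(u))/u$ is
bounded on $\ell^p(\Z^3)$, with a bound depending only on $p$ and $d$.
\end{quoted}

\begin{quoted}[{\cite[Theorem 1.5]{IW}}]\label{thmC}
For $\rho>0$ and every integer $Q\ge Q_0(\rho)$ there is a set of integers $Y$,
with $\{1,\dots,Q\}\subset Y\subset[1,\exp(Q^\rho)]$, that has the following
property. Let
\[
\Sigma=\{a/q:q\in Y,\ a\in\Z^3,\ \gcd(a_1,a_2,a_3,q)=1\}.
\]
Let $0<\eta\le\exp(-Q^{2\rho})$, and let $\mu$ be a bounded function supported in
$[-\eta/2,\eta/2]^3$ whose $L^p(\R^3)$ multiplier norm is at most $A_p$ for every
$1<p<\infty$. Then
\[
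\Big\|\sum_{\theta\in\Sigma}\mu(\cdot-\theta)\Big\|_{p\to p}
\le C(\log Q)^{2/\rho},
\]
where $C$ depends only on $p$, $\rho$ and the family of constants $A_p$.
\end{quoted}

\begin{quoted}[\cite{RS}]\label{thmD}
The maximal operator
\[
\mathcal Mf(x)=\sup_{N_1,N_2>0}\frac1{N_1N_2}
\int_{|y_1|\le N_1,\ |y_2|\le N_2}|f(x-\gamma(y))|\,dy
\]
is bounded on $L^p(\R^3)$.
\end{quoted}

\subsection{Continuous Multiplier}
For $K,L\in\N$, put
\[
\mathcal D_j(\beta)=\int_{B_j}\frac{e(\beta\cdot\gamma(x))}{x_1x_2}\,dx,\qquad
\mu_{K,L}(\beta)=\sum_{j\in J_K(\beta),\ \min j>L}\mathcal D_j(\beta).
\]
By (J1), $\mu_{K,L}(\beta)=0$ unless $|\beta|<2^{K-L}$.

\begin{lemma}\label{cont}
For $1<p<\infty$, we have $\|\mu_{K,L}\|_{p\to p}\lesssim_pK^2$ on $L^p(\R^3)$.
\end{lemma}
\begin{proof}
By duality we may take $p\le2$. Let $\Omega$ range over the products of three
intervals of the form $\pm[2^i,2^{i+1})$, $i\in\Z$. Since $K$ and $j\cdot\fm$ are
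integers, the set $J_K(\beta)$ is the same for all $\beta\in\Omega$. By Lemma
\ref{count}, $\mu_{K,L}$ is almost everywhere a sum of $O(K^2)$ multipliers of the
form $\sum_\Omega\mathbf 1_\Omega\mathcal D_{j(\Omega)}$, with some $\Omega$
possibly omitted.

Each $\mathcal D_j$ is the Fourier transform of a measure $\sigma_j$ of total
variation at most $4$, and $|\sigma_j*f|\lesssim\mathcal Mf$. Hence the map
$(f_\Omega)\mapsto(\sigma_{j(\Omega)}*f_\Omega)$ is bounded on $L^p(\ell^p)$ and,
by Theorem \ref{thmD}, on $L^p(\ell^\infty)$. By interpolation it is bounded on
$L^p(\ell^2)$; compare \cite{DR}. The Littlewood--Paley theorem for dyadic boxes
\cite[Chapter IV, \S5]{S} states that $\|f\|_p$ is comparable to the
$L^p(\ell^2)$ norm of $((\mathbf 1_\Omega\widehat f\,)^\vee)_\Omega$. So each of
the $O(K^2)$ multipliers has norm $O_p(1)$.
\end{proof}

\subsection{Asymptotic Estimate}
\begin{proposition}\label{approx}
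Let $\varepsilon>0$. For all sufficiently large $k$ there is a periodic multiplier
$b_k$ such that
\[
\|H-b_k\|_\infty\lesssim k^22^{-k}\qquad\text{and}\qquad
\|b_k\|_{p\to p}\lesssim_{p,\varepsilon}2^{\varepsilon k}\quad(1<p<\infty).
\]
\end{proposition}
\begin{proof}
Set
\begin{gather*}
K=C_0k,\qquad Q=2^K,\qquad \rho=\frac{\varepsilon}{6C_0},\qquad
L=\lceil Q^{3\rho}\rceil=\lceil2^{\varepsilon k/2}\rceil,\\
\eta=2^{K-L+1},\qquad M=\lfloor2^{L/(2d)}\rfloor,
\end{gather*}
and take $\Sigma\supset\mathcal R_Q$ from Theorem \ref{thmC}. As $k\to\infty$,
both $K$ and $Q^{2\rho}$ are $o(L)$, and the denominators in $\Sigma$ are
$2^{o(L)}$. So for large $k$ we have $L\ge4K$ and $\eta\le\exp(-Q^{2\rho})$, and
distinct points of $\Sigma$ are more than $\eta$ apart. Define
\[
b_k(\xi)=\sum_{\min j\le L}D_j(\xi)+V(\xi)\sum_{\theta\in\Sigma}\mu_{K,L}(\xi-\theta),
\qquad V(\xi)=\frac1{M^2}\sum_{t\in[1,M]^2}e(\xi\cdot\gamma(t)).
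\]

{\bf The $\ell^p$ bound}. The first sum comes from the union of the strips
$|t_1|<2^L$ and $|t_2|<2^L$. Each strip gives an operator of norm $O_p(L)$, by
Theorem \ref{thmB} with the short variable frozen. Their intersection gives
$O(L^2)$ by the triangle inequality. Also $\|V\|_{p\to p}\le1$, and by Lemma
\ref{cont} we may apply Theorem \ref{thmC} to $K^{-2}\mu_{K,L}$. Therefore
\[
\|b_k\|_{p\to p}\lesssim_{p,\varepsilon}L^2+K^{2+2/\rho}
\lesssim_\varepsilon2^{\varepsilon k}.
\]

{\bf The uniform bound}. Fix $\xi$. At most one $\theta\in\Sigma$ has
$|\xi-\theta|\le\eta/2$. Let $J=\{j\in J_K(\xi-\theta):\min j>L\}$, or
$J=\emptyset$ if there is no such $\theta$. Then
\[
H(\xi)-b_k(\xi)=\sum_{j\notin J,\ \min j>L}D_j(\xi)
+\sum_{j\in J}\big(D_j(\xi)-V(\xi)\mathcal D_j(\xi-\theta)\big).
\]
By Proposition \ref{large}, every index in the first sum has
$D_j^*(\xi)\le2^{-k}$. So that sum is $O(k^22^{-k})$ by \eqref{tail}. For the
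second sum, let $q$ be the denominator of $\theta$. Lemma \ref{riem} and the
periodicity of $e(\theta\cdot\gamma(t))$ give
\[
D_j(\xi)=S(\theta)\mathcal D_j(\xi-\theta)+O(q2^{K-L}),\qquad
V(\xi)=S(\theta)+O(q/M+\eta M^d).
\]
For large $k$, both errors are $O(2^{-L/(4d)})=O(2^{-k})$. Finally,
$\#J\lesssim k^2$ by Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of sufficiency in Main Theorem \ref{main2}]
Given $p$, choose $1<p_1<\infty$ and $0<\tau<1$ with $1/p=(1-\tau)/2+\tau/p_1$,
and take $\varepsilon=1-\tau$. Proposition \ref{approx} and the Riesz--Thorin
theorem give
\[
\|b_{k+1}-b_k\|_{p\to p}\lesssim_p(k^22^{-k})^{1-\tau}2^{\varepsilon\tau k}
\le k^22^{-(1-\tau)^2k}.
\]
This is summable in $k$, and $b_k\to H$ uniformly. So $\|H\|_{p\to p}<\infty$.
The bound passes from finitely supported $f$ to all of $\ell^p$ by Fatou's lemma.
\end{proof}

\section{Necessity}\label{SecNec}
Now let $P$ be any integer polynomial for which $\mathcal N$ has an (odd, odd)
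vertex $\fv=(v_1,v_2)$. Consider the Fej\'er means
\[
\widetilde H_N(\xi)=\sum_{t\in R(N)}\Big(1-\frac{|t_1|}{N_1}\Big)
\Big(1-\frac{|t_2|}{N_2}\Big)\frac{e(\xi\cdot\gamma(t))}{t_1t_2}.
\]
They are averages of the sums $H_{N'}(\xi)$ over $0\le N_\nu'<N_\nu$, empty sums
being zero. Moreover, the weight is the Fourier transform of a probability measure
on the two-dimensional torus, and $t$ forms the first two coordinates of
$\gamma(t)$. So the operator with multiplier $\widetilde H_N$ is an average of
conjugates of $\bH$ by modulations. If $\bH$ is bounded on $\ell^p$, it follows
that
\[
\sup_\xi|\widetilde H_N(\xi)|\le\|\widetilde H_N\|_{p\to p}
\le\|\bH\|_{\ell^p\to\ell^p}.
\]
Thus necessity in both Main Theorems follows from
\begin{align}\label{div}
\sup_{N\in\N^2,\ \xi_3\in\R}|\widetilde H_N(0,0,\xi_3)|=\infty.
\end{align}

\begin{proof}[Proof of \eqref{div}]
Take $w$ as in \eqref{vertex} and fix $\lambda>0$. For $n\in\N$, let
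$N=(n^{w_1},n^{w_2})$ and $\xi_3=\lambda/(2\pi c_\fv N^\fv)$. By \eqref{vertex},
the functions $f_n(x)=e(\xi_3P(N_1x_1,N_2x_2))$ converge in $C^2([-1,1]^2)$ to
$\exp(i\lambda x^\fv)$ as $n\to\infty$. Hence
\[
G_n(x)=\frac1{x_1x_2}\sum_{\omega\in\{\pm1\}^2}\omega_1\omega_2
f_n(\omega_1x_1,\omega_2x_2)
=\int_{[-1,1]^2}(\partial_1\partial_2f_n)(y_1x_1,y_2x_2)\,dy
\]
converges uniformly on $(0,1]^2$ to $4i\sin(\lambda x^\fv)/(x_1x_2)$, which
extends continuously to $[0,1]^2$. Now $\widetilde H_N(0,0,\xi_3)$ is the Riemann
sum of $(1-x_1)(1-x_2)G_n(x)$ over the points $(t_1/N_1,t_2/N_2)$ of $(0,1]^2$. It
therefore converges to
\[
4i\int_{[0,1]^2}(1-x_1)(1-x_2)\frac{\sin(\lambda x^\fv)}{x_1x_2}\,dx
=\frac{4i}{v_1v_2}\int_{[0,1]^2}W(\lambda y^\fv)\,dy,
\]
where
\[
W(z)=\int_0^z\operatorname{Si}(u)\,\frac{du}u,\qquad
\operatorname{Si}(u)=\int_0^u\frac{\sin s}{s}\,ds.
\]
To obtain the equality, write $1-x_\nu=\int_{x_\nu}^1dy_\nu$ and integrate in $x$
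first. Since $\operatorname{Si}(u)$ is positive for $u>0$ and tends to $\pi/2$,
the function $W$ increases to infinity. Letting $\lambda\to\infty$ proves
\eqref{div}.
\end{proof}

\end{document}
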